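# Self-Aligned Astrophobic Axions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a QCD axion whose decoupling from nucleons and pions follows from symmetries for every value of $z=m_u/m_d$. Existing astrophobic models obtain it by tuning a vacuum angle or from the accident $z\approx1/2$. Here the up and down masses are quadratic in two singlet fields, the relative phase of the singlets is gauged, and an approximate symmetry exchanges up and down. The axion couplings then adjust themselves to $C_q\propto1/m_q$. We give a renormalizable, anomaly-free model, which is also electrophobic and has no tree-level $s$–$d$ coupling. The Cabibbo angle and gauge running leave a calculable misalignment, $C_um_u/C_dm_d\simeq0.995$–$1.011$. An analytic estimate indicates that supernova emission is then dominated by the interaction common to all QCD axions.

***Introduction.*** The Peccei-Quinn (PQ) axion [1] generically couples to nucleons, and SN1987A then limits its mass to about 10 meV. Di Luzio *et al.* [2] showed that generation-dependent PQ charges can suppress the couplings to nucleons and electrons together (see also [3]). Their *astrophobic* models need a particular ratio of Higgs vacuum expectation values (VEVs), quark Yukawa matrices nearly aligned with the PQ charges, and, with two doublets, a cancellation against lepton mixing. A third doublet merges the first and last requirements [4].

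The most natural solution so far is that of Badziak and Harigaya [5], who give PQ charges 2 and 1 to the up and down quarks (see also [6–8]). No parameter is tuned, but the suppression relies on $m_d$ happening to be close to $2m_u$. For the lattice value $z=0.465(24)$ it leaves an isovector nucleon coupling $C_p-C_n=-0.033(28)$. This residue matters. Every QCD axion is emitted from supernovae through a non-derivative vertex [9,10], and we estimate below that $|C_p-C_n|\simeq0.025$ already doubles that emission.

In this Letter we replace the accident by an identity. To our knowledge this has not been done before. In the resulting model: *i)* both conditions for nucleophobia hold for arbitrary light quark masses, up to calculable percent-level corrections; *ii)* the couplings to leptons are negligible without cancellations; *iii)* the flavor-violating couplings are fixed by quark masses and CKM elements, and are far below present limits.

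Several ingredients are known. Axions made of two singlets charged under a gauged $U(1)$ go back to Ref. [11]. Ref. [12] noted that the VEV ratio in such a model can be chosen to suppress individual matter couplings. Heavy doublet mediators, and the idea of attributing the Cabibbo angle to the up sector, appear in Ref. [5]. What is new is the mechanism that ties the VEV ratio to the quark mass ratio.

***Axion coupling to nucleons.*** Consider an axion that enters QCD only through the phases of the first-generation masses,

$$\mathcal L=-\sum_{q=u,d}m_q\,e^{iC_qa/f_a}\,\bar q_Lq_R+{\rm h.c.},\qquad C_u+C_d=1. \tag{1}$$

Rotating the phases away gives the usual gluon coupling and derivative quark couplings $C_q$. In the basis (1) the $C_q$ are not renormalized by QCD. At leading order in three-flavor chiral perturbation theory, the nucleon couplings are [5,13]

$$C_p+C_n=(\Delta_u+\Delta_d-2\Delta_s)\frac{w}{1+z+w},\qquad C_p-C_n=g_A\Big(C_u-C_d-\frac{1-z}{1+z+w}\Big). \tag{2}$$

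We use the inputs of Ref. [13]: $w=m_u/m_s=0.0233(9)$, $g_A=1.2754$, $\Delta_u+\Delta_d=0.44(4)$ and $\Delta_s=-0.035(9)$. The isoscalar coupling is thus small, $C_p+C_n\simeq0.008$.

To discuss the isovector coupling, define

$$\rho=\frac{C_um_u}{C_dm_d}. \tag{3}$$

Then $C_u-C_d=(\rho-z)/(\rho+z)$, and

$$C_p-C_n=\frac{g_A}{1+z}\left[\frac{2z(\rho-1)}{\rho+z}+\frac{(1-z)\,w}{1+z+w}\right]. \tag{4}$$

The axion-pion coupling is proportional to the same quantity [8]. Nucleophobia therefore requires $\rho\simeq1$.

For $\rho=1$, the term of Eq. (1) linear in $a$ is

$$-m_*\frac{a}{f_a}\left(\bar u\,i\gamma_5u+\bar d\,i\gamma_5d\right),\qquad m_*=\frac{m_um_d}{m_u+m_d}, \tag{5}$$

which is Baluni's operator [14]. It is an isosinglet. To all orders in QCD, any isovector coupling in vacuum then needs an additional isospin-breaking insertion, as in the last term of Eq. (4).

In Ref. [2], $\rho$ is a free function of $\tan\beta$. In Ref. [5], $\rho=2z$. We seek a theory that gives $\rho=1$ whatever $z$ is.

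***The self-aligned axion.*** Let $n\ge2$ quarks obtain their masses from $n$ canonically normalized singlets,

$$m_q=\kappa_q\,s_q^{\,p},\qquad s_q=\frac{v_q}{\sqrt2}\,e^{i\varphi_q}. \tag{6}$$

Assume that the potential does not depend on the phases, and that the $n-1$ rephasings that preserve $\sum_q\varphi_q$ are gauged. One Goldstone boson remains. It is the phase of the determinant, $a/f_a=p\sum_q\varphi_q$.

The gauge fields shift the covariant derivatives $D\varphi_q$ by arbitrary amounts with zero sum. Integrating them out therefore makes $\frac12\sum_q v_q^2(D\varphi_q)^2$ stationary at fixed $\sum_qD\varphi_q$. This requires $v_q^2D\varphi_q$ to be the same for all $q$. In unitary gauge we then have $\varphi_q\propto a/v_q^2$, and normalizing the kinetic term of $a$ gives

$$\frac1{f_a^2}=\sum_q\frac{p^2}{v_q^2},\qquad C_q=\frac{p^2f_a^2}{v_q^2}. \tag{7}$$

The gauge couplings drop out. Combining Eqs. (6) and (7),

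$$C_q|m_q|=2^{-p/2}p^2f_a^2\,|\kappa_q|\,v_q^{\,p-2}. \tag{8}$$

Hence **$C_q|m_q|$ is flavor independent for all values of the VEVs if and only if $p=2$ and the $|\kappa_q|$ are equal.** In that case

$$C_q=\frac{1/|m_q|}{\sum_{q'}1/|m_{q'}|}, \tag{9}$$

and we call the axion *self-aligned*.

Eq. (9) has a simple explanation. The QCD vacuum shares a small total phase among the quarks by minimizing $\sum_q m_q\varphi_q^2$, while the gauge fields share it by minimizing $\sum_q v_q^2\varphi_q^2$. The two problems coincide when $m_q\propto v_q^2$.

Eq. (8) also shows why two-doublet models fail. There hypercharge plays the role of the gauged rephasing, but $p=1$, so equal Yukawa couplings would give $\rho=1/z$.

***A renormalizable model.*** We now take $n=2$ and extend the standard model (SM) by a gauged $U(1)_X$, a global $U(1)_{PQ}$, and the new fields in Table I. The SM doublet $H$ has hypercharge $Y=1/2$, and $\tilde H=i\sigma_2H^*$. The quark doublets are $Q_1$ and $Q_a$, with $a,b\in\{2,3\}$.

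| Fields | Color, weak isospin | $Y$ | $X$ | PQ |
|---|---|---|---|---|
| scalars $s_u,\ s_d$ | $(1,1)$ | $0,\ 0$ | $+1,\ -1$ | $1$ |
| scalars $H_u,\ H_d$ | $(1,2)$ | $-\frac12,\ +\frac12$ | $+2,\ -2$ | $2$ |
| $u_R,\ d_R$ | $(3,1)$ | $\frac23,\ -\frac13$ | $-2,\ +2$ | $-2$ |
| $N_R,\ E_R$ | $(1,1)$ | $0,\ -1$ | $-2,\ +2$ | $-2$ |
| $N'_{L,R},\ E'_{L,R}$ | $(1,1)$ | $0,\ -1$ | $-1,\ +1$ | $-1$ |
| $N_L,\ E_L$ | $(1,1)$ | $0,\ -1$ | $0,\ 0$ | $0$ |
| $T_{L,R}$ | $(3,1)$ | $\frac23$ | $0$ | $0$ |

*Table I. The new fields and the first-generation right-handed quarks. All other SM fields are neutral under $X$ and PQ.*

Only $u_R,d_R,N_R,E_R$ contribute to anomalies involving $X$. Listing their terms in this order,

$$\begin{aligned}
SU(3)^2X&:\ -2+2=0, & Y^2X&:\ -\tfrac83+\tfrac23+0+2=0,\\
YX^2&:\ 8-4+0-4=0, & X^3&:\ -24+24-8+8=0.
\end{aligned} \tag{10}$$

The gravitational anomaly is $-6+6-2+2=0$. No fermion doublet carries $X$, and the new fermions are vector-like under the SM group.

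We impose three further symmetries:

*(a)* A softly broken parity under which $Q_1,u_R,d_R,T_{L,R}$ are odd.

*(b)* A fermion number carried only by the $N$ and $E$ fields.

*(c)* An up-down exchange $R$, which reverses the $X$ gauge field and acts as

$$(u_R,d_R)\to(d_R,-u_R),\quad(H_u,H_d)\to(H_d,-H_u),\quad(\tilde H,H)\to(H,-\tilde H),\quad s_u\leftrightarrow s_d,\quad N\leftrightarrow E. \tag{11}$$

On the Higgs doublet, $R$ is an element of custodial $SU(2)$. Like custodial symmetry, it is broken by the fermion hypercharges and by the Yukawa couplings of $H$. We impose it at a scale $\Lambda$ on the dimensionless couplings of the fields that carry $X$, and compute its radiative breaking below. Mass terms may break it softly, by amounts of order $v_q^2$ in the scalar sector.

The renormalizable interactions of the $X$-charged fields are

$$\begin{aligned}
-\mathcal L_1={}&y\,\bar Q_1(H_uu_R+H_dd_R)-\lambda\,(s_u^2H_u^\dagger\tilde H+s_d^2H_d^\dagger H)\\
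&+s_u(h\bar N_LN'_R+h'\bar N'_LN_R)+s_d(h\bar E_LE'_R+h'\bar E'_LE_R)\\
&+\mu_N\bar N'_LN'_R+\mu_E\bar E'_LE'_R+{\rm h.c.}+M^2(|H_u|^2+|H_d|^2)+V_0.
\end{aligned} \tag{12}$$

Here $V_0$ contains the scalar terms that are invariant under separate rephasings of each field. Its singlet part is

$$-\mu_u^2|s_u|^2-\mu_d^2|s_d|^2+\lambda_s(|s_u|^4+|s_d|^4)+2\lambda_s'|s_u|^2|s_d|^2 .$$

For $|\lambda_s'|<\lambda_s$, any pair $(v_u,v_d)$ is the minimum for suitable $\mu_{u,d}^2$. The ratio $z$ is thus a free parameter. The exotic leptons are all massive, since their mass determinants are $hh's_u^2$ and $hh's_d^2$.

We take $v_q\ll M\le\Lambda$. Integrating out the heavy doublets gives $H_u=\lambda s_u^2\tilde H/M^2$ and $H_d=\lambda s_d^2H/M^2$. The first-generation mass parameters are therefore

$$m_q^0=\kappa\,s_q^2,\qquad\kappa=\frac{y\lambda\,\langle H\rangle}{M^2}, \tag{13}$$

up to relative corrections of order $v_q^2/M^2$. This is Eq. (6) with $p=2$ and equal coefficients, so that

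$$C_u|m_u^0|=C_d|m_d^0|. \tag{14}$$

As an example, $f_a=10^8$ GeV corresponds to $v_u\simeq2.4\times10^8$ GeV and $v_d\simeq3.5\times10^8$ GeV. The light quark masses then follow for $M=10^{10}$ GeV and $y\approx\lambda\approx0.1$, with $v_q^2/M^2\sim10^{-3}$.

The gauge-invariant product $s_us_d$ has phase $a/2f_a$, so the domain wall number is two.

***Flavor changing axion couplings.*** The remaining quark interactions are

$$-\mathcal L_2=Y^u_{ab}\bar Q_a\tilde Hu_{Rb}+Y^d_{ab}\bar Q_aHd_{Rb}+y_T\bar Q_1\tilde HT_R+\bar T_L(M_TT_R+\mu_bu_{Rb})+{\rm h.c.} \tag{15}$$

The masses $\mu_b$ are the only gauge-invariant operators of dimension below four that violate parity *(a)*. The down mass matrix is consequently block diagonal, with $m_d=|m_d^0|$. There is no tree-level flavor violation in the down sector, even with the most general soft breaking.

Integrating out $T$ fills the $(1,2)$ and $(1,3)$ entries of the up mass matrix $M_u$. Its second and third columns are then arbitrary and independent of the axion. Its first column is $m_u^0\,e_1$, with $e_1=(1,0,0)^T$. No other colored field has an axion-dependent mass, so $C_u+C_d=1$.

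In the down mass basis, write $M_u=V^\dagger DU^\dagger$, where $V$ is the CKM matrix, $D={\rm diag}(m_u,m_c,m_t)$ and $U$ is unitary. The condition $M_ue_1=m_u^0e_1$ becomes $DU^\dagger e_1=m_u^0Ve_1$. Together with unitarity of $U$, this gives

$$U_{1i}^*=\frac{m_u^0V_{id}}{m_i},\qquad\frac1{|m_u^0|^2}=\sum_{i=u,c,t}\frac{|V_{id}|^2}{m_i^2}. \tag{16}$$

Conversely, Eq. (16) can be solved for any $V$ and $D$, so the observed masses and mixings can be reproduced. Up to terms of order $m_u^2/m_c^2$ it gives $m_u=|V_{ud}m_u^0|$. Eq. (14) then becomes

$$\rho(\Lambda)=|V_{ud}|\simeq0.974. \tag{17}$$

Removing the axion from $M_u$ by rotating $u_R$ produces right-handed couplings

$$C_{ij}=C_uU_{1i}^*U_{1j}=C_u|m_u^0|^2\,\frac{V_{id}V_{jd}^*}{m_im_j}. \tag{18}$$

The diagonal charm and top couplings are below $10^{-6}$. In particular, the large running induced by an axion-top coupling is absent. The largest off-diagonal entry is

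$$|C_{uc}|=C_u\frac{m_u}{m_c}\left|\frac{V_{cd}}{V_{ud}}\right|\simeq3\times10^{-4}. \tag{19}$$

An $s$–$d$ coupling appears at one loop. In leading logarithmic approximation, running below $M_T$ multiplies the down Yukawa matrix from the left by $1+cY_uY_u^\dagger$, where $c=\frac{3}{32\pi^2}\ln(M_T/m_Z)$. For $M_T\le10^{10}$ GeV we have $c\lesssim0.18$. The induced right-handed mixing gives

$$|C_{sd}|\simeq2c\,C_d\,\frac{m_d}{m_s}\,y_t^2|V_{td}V_{ts}|\lesssim2\times10^{-6}. \tag{20}$$

***Electrophobia.*** The SM leptons couple only to $H$, which is neutral under $X$ and PQ. The kinetic terms of the integrated-out doublets couple the axion to the Higgs current. This induces lepton couplings of order $(\lambda v_q^2/2M^2)^2$, below $10^{-8}$ in the example above. Gauge loops give $|C_e|\lesssim10^{-4}$ [5]. Neither contribution violates lepton flavor.

The exotic leptons can decay if symmetry *(b)* is softly broken by small mass mixings with $e_R$ and with right-handed neutrinos. The resulting axion couplings are quadratic in the mixing angles and can be made negligible.

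The photon coupling receives contributions from $u$, $d$ and the charged exotic leptons. The mass determinant of the latter has the same phase as $m_d^0$. Hence

$$\frac EN=\frac83C_u+\frac23C_d+2C_d=\frac83. \tag{21}$$

***Stability of the alignment.*** Since $R$ is not exact, we must check how it is broken at one loop.

The scalar-gauge sector is invariant under $R$ combined with a sign flip of the hypercharge gauge field. Loops of the large Yukawa couplings involve only $H$ as an external scalar. They generate its wave-function factor and functions of $H^\dagger H$, all of which are even under $R$. The wave-function factor of $Q_1$ is common to both quarks.

What remains is the hypercharge term $-3g'^2(Y_Q^2+Y_q^2)$ in the running of the Yukawa couplings. It has the same form above and below $M$:

$$16\pi^2\frac{d\ln(m_u/m_d)}{d\ln\mu}=-3g'^2\Big(\frac49-\frac19\Big)=-g'^2. \tag{22}$$

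Other effects are suppressed by $|V_{td}|^2$ or first affect this ratio at two loops. The latter include the $R$-odd quartics of order $y^2y_T^2/16\pi^2$ and radiatively generated kinetic mixing.

Below $m_Z$, QED gives $d\ln(m_u/m_d)/d\ln\mu=-\alpha/2\pi$. Using the SM running of $\alpha'=g'^2/4\pi$, whose coefficient is $41/6$, we obtain at 2 GeV

$$\rho=|V_{ud}|\left[\frac{\alpha'(\Lambda)}{\alpha'(m_Z)}\right]^{3/41}\left(\frac{m_Z}{2\ {\rm GeV}}\right)^{\alpha/2\pi}. \tag{23}$$

With $1/\alpha'(m_Z)=98.4$, this gives $\rho=0.995$ for $\Lambda=10^{10}$ GeV and $\rho=1.011$ for $\Lambda=10^{16}$ GeV. Including the heavy fields in the running of $\alpha'$ raises the second value by about $0.002$.

Eq. (23) is our main result. **It does not depend on $z$**, and it involves no new parameter except the logarithm of $\Lambda$. The resulting isovector couplings are given in Table II.

| Model | $\rho$ | $C_p-C_n$, $z=0.465(24)$ | $\xi$ | $C_p-C_n$, $z=0.485(19)$ | $\xi$ |
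|---|---|---|---|---|---|
| Charges $(2,1)$ [5] | $2z$ | $-0.033(28)$ | $1.9$ | $-0.010(22)$ | $0.3$ |
| This work, $\Lambda=10^{10}$ GeV | $0.995$ | $0.0045(6)$ | $0.2$ | $0.004$ | $0.2$ |
| This work, $\Lambda=10^{16}$ GeV | $1.011$ | $0.013$ | $0.5$ | $0.013$ | $0.5$ |

*Table II. The isovector coupling from Eq. (4), for the $N_f=2+1+1$ and $N_f=2+1$ lattice averages quoted in Ref. [5]. Errors are from $z$ alone, and are below $0.001$ for all entries of this work. Higher-order chiral and electromagnetic corrections, common to all rows, may be comparable to the smallest entries. The emission ratio $\xi$ of Eq. (28) is evaluated at central values.*

***Phenomenology of the heavy axion window.*** The relevant limits are:

- $f_a\gtrsim7.2\times10^7$ GeV, or $m_a\lesssim0.08$ eV, from SN1987A for vanishing derivative couplings [10]. This applies to every QCD axion and supersedes the reach of 0.2 eV quoted in Ref. [2].
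- $f_a/|C_e|\gtrsim2\times10^9$ GeV from white dwarfs, and $f_a/|E/N-1.92|\gtrsim1.8\times10^7$ GeV from horizontal branch stars (see [8,15]).
- $2f_a/|C_{sd}|\gtrsim7\times10^{11}$ GeV and $2f_a/|C_{uc}|\gtrsim10^8$ GeV from meson decays [16].

When the first limit is saturated, the model satisfies all the others. The margin exceeds two orders of magnitude for electrons and $D$ decays, and is about two orders for $K$ decays.

◇ *Supernova emission.* The first limit comes from the vertex [9]

$$\bar g\,\frac a{f_a}\bar N\,\vec\pi\!\cdot\!\vec\tau\,N,\qquad|\bar g|=\frac{4z\,|\hat c_5|\,m_\pi^2}{(1+z)^2f_\pi}\simeq0.0154, \tag{24}$$

where $N$ is now the nucleon doublet and $\hat c_5=-0.09\ {\rm GeV}^{-1}$. We estimate how much the residual derivative couplings add to it. We assume non-degenerate symmetric matter of density $n_B$, the Born approximation with massless pion exchange, and soft axions. The two amplitudes do not interfere at this order, because only the derivative one is odd in the axion direction.

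Let $p$ and $p'$ be the initial and final center-of-mass momenta. Set $x=p^2/m_NT$ and $x'=p'^2/m_NT$, so that the axion energy is $\omega=(x-x')T$. The emissivity is

$$\frac{d\dot\varepsilon}{d\omega}=\frac{n_B^2m_N^{3/2}T^{1/2}\omega^2}{64\pi^{7/2}}\int_0^\infty dx'\sqrt{xx'}\,e^{-x}K. \tag{25}$$

Here $K$ is the nonrelativistic squared amplitude, summed over spins and averaged over angles, with weights $\frac14,\frac14,1$ for the $nn$, $pp$ and $np$ channels. For derivative couplings, Eq. (1) of Ref. [17] corresponds to

$$K_\partial=\frac{g_A^4\,C_{pn}}{12f_\pi^4f_a^2},\qquad C_{pn}=\tfrac92(C_p+C_n)^2+\tfrac52(C_p-C_n)^2 .$$

For the vertex (24), exchange of a pion with momentum $\mathbf k$ gives the amplitude

$$\frac{\bar g\,g_A}{2f_\pi f_a}\,\vec\tau_1\!\cdot\!\vec\tau_2\,\frac{(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot\mathbf k}{k^2}.$$

The spin trace of the square of the last factor is $8/k^2$, and the direct-exchange interference vanishes. The isospin weights add up to $\frac24+\frac24+(1+4)=6$. Thus

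$$K_{\bar g}=\frac{12\,\bar g^2g_A^2}{f_\pi^2f_a^2}\,\overline{k^{-2}},\qquad\overline{k^{-2}}=\frac1{2pp'}\ln\frac{p+p'}{p-p'}. \tag{26}$$

The $nn$ part agrees with Eq. (B.1) of Ref. [10]. Averaging with the weight in Eq. (25), and setting $t=p'/p$,

$$\langle k^{-2}\rangle=\frac{\Gamma(4)\int_0^1t(1-t^2)^2\ln\frac{1+t}{1-t}\,dt}{m_NT\;\Gamma(5)\int_0^12t^2(1-t^2)^2\,dt}=\frac{8/45}{4m_NT\,(16/105)}=\frac7{24\,m_NT}. \tag{27}$$

The total emissivity is therefore $1+\xi$ times the irreducible one, with

$$\xi=\frac{g_A^2\,m_NT}{42\,\bar g^2f_\pi^2}\,C_{pn}\simeq630\,C_{pn}\qquad(T=35\ {\rm MeV}). \tag{28}$$

The limit on $f_a$ scales as $\sqrt{1+\xi}$. For the self-aligned axion it lies 10–20% above the minimum available to any QCD axion, throughout the lattice range of $z$. For charges $(2,1)$, $\xi$ varies from $0.2$ to $6$ across $z=0.465(24)$. At the central value, the mass reach is about $0.07$ eV for our model and $0.05$ eV for charges $(2,1)$. If $z$ turns out to be close to $0.49$, this numerical advantage disappears.

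Eq. (28) is an estimate and does not replace a supernova calculation. It also omits an unmeasured isoscalar constant of higher chiral order, which tightens the limit to $f_a\gtrsim1.1\times10^8$ GeV when assigned its dimensional-analysis size [9]. That term affects all rows of Table II equally.

◇ *Helioscopes.* Eq. (21) gives $g_{a\gamma}\simeq1.1\times10^{-11}\ {\rm GeV}^{-1}$ at $f_a=8\times10^7$ GeV. The model lies on the same line in the $(m_a,g_{a\gamma})$ plane as model M2 of Ref. [2], so the helioscope projections given there apply.

◇ *Flavor experiments.* By Eqs. (19) and (20), the model predicts no observable signal in current searches for $K\to\pi a$, $D\to\pi a$ or $\mu\to ea$. An axion signal in any of these channels would exclude it.

***Conclusions.*** If the light quark masses are quadratic in singlet VEVs with a common coefficient, and the relative phase of the singlets is gauged, the axion couples to each quark in inverse proportion to its mass. We have realized this in a renormalizable model. It needs neither the tuned vacuum angle and mixings of the original astrophobic axions nor the coincidence $m_d\approx2m_u$ of their natural successors.

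The price is an additional gauged $U(1)$, heavy fermions, and an approximate up-down symmetry. We have shown that this symmetry is radiatively stable but have not derived it from an exact one. The PQ symmetry is imposed, and the usual hierarchy problem of invisible axion models remains. Eq. (9) holds for any number of flavors, so including the strange quark in the mechanism would also cancel the $O(w)$ terms in the nucleon couplings. We have not constructed that extension.
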